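\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1}:}

\title{Shared surgery slopes and the linking form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the linking form is the only obstruction to finding knots $K,K'$ with $S^3_{p/q}(K)\cong S^3_{p/q'}(K')$, for all $p$, if and only if $q=q'$ or $|qq'|\le4$. Whenever such knots exist, they can be chosen hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}
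Call two slopes $r,r'\in\Q$ \textit{shared} if there are knots $K,K'\subset S^3$ and an orientation-preserving homeomorphism $S^3_r(K)\cong S^3_{r'}(K')$. Nonzero shared slopes can be written in lowest terms as $p/q$ and $p/q'$ with the same $p>0$. Comparing linking forms then shows that $qq'$ is a square modulo $p$ (see e.g. \cite[Section~3.2]{KS}). We call a positive integer $p$ \textit{admissible} for $(q,q')$ if it is coprime to $qq'$ and satisfies this condition.

\begin{Que}\label{que}
For which nonzero integers $q,q'$ are $p/q$ and $p/q'$ shared for every admissible $p$?
\end{Que}

When $q=q'$ one may take $K=K'$, and Hayden--Piccirillo--Wakelin \cite{HPW} proved Gordon's conjecture that one may also take $K\ne K'$. When $q\ne q'$, the question is a two-knot version of the cosmetic surgery problem. For a single nontrivial knot, the cosmetic surgery conjecture, whose proof was recently announced in \cite{OAI}, rules out every such homeomorphism. For two knots there are examples, such as those coming from lens space surgeries. Cabling \cite[Corollary~7.3]{Gor} shows that $p/q$ and $p/(qk^2)$ are shared if $p=qak\pm1$ with $\gcd(a,k)=1$, which settles the case $(q,q')=(1,4)$. Links with two unknotted components give the numerators $p=|1-qq'\ell^2|$, $\ell\in\Z$ \cite[Section~2.2]{KS}. In the other direction, Kegel--Schmalian \cite{KS} used the linking form to find manifolds with a unique surgery description, and Li--Zhang \cite{LZ} gave necessary conditions on $p$ for $(q,q')=(1,-1)$ and $(2,-2)$. We are not aware of an earlier converse in either of these two cases.

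We answer Question~\ref{que} for all $q,q'$.

\begin{Thm}\label{thm:main}
Let $q,q'$ be distinct nonzero integers.
\begin{enumerate}[(1)]
\item If $|qq'|\le4$, then $p/q$ and $p/q'$ are shared for every admissible $p$.
\item If $|qq'|\ge5$, then $p/q$ and $p/q'$ are shared for only a density zero subset of the primes $p\equiv1\pmod{4qq'}$, although all of these primes are admissible. If moreover $|q|,|q'|\ge2$ and $qq'$ is not a perfect square, then they are shared for only a density zero subset of all primes.
\end{enumerate}
\end{Thm}

The case $q'=-q$ reads as follows.

\begin{Cor}
Let $r=p/q>0$ be an integer or a half-integer, in lowest terms. Some oriented $3$-manifold is both an $r$-surgery and a $(-r)$-surgery on knots in $S^3$ if and only if $-1$ is a square modulo $p$. For each fixed $q\ge3$, the primes $p$ for which such a manifold exists have density zero.
\end{Cor}

We do not list the shared pairs with $|qq'|\ge5$. For all slopes, however, nothing is lost by restricting to hyperbolic knots.

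\begin{Thm}\label{thm:hyp}
If $r$ and $r'$ are shared, then infinitely many closed hyperbolic $3$-manifolds are both the $r$-surgery on a hyperbolic knot and the $r'$-surgery on a hyperbolic knot.
\end{Thm}

Both parts of Theorem~\ref{thm:main} rest on one move, which performs two surgeries in the opposite order and thereby changes the numerator. For $|qq'|\le4$ this move carries out Lagrange's descent for binary quadratic forms. For $|qq'|\ge5$ the descent can get stuck, and in that range we find an obstruction from Heegaard Floer correction terms.

\section{The proof}
All homeomorphisms preserve orientation, and denominators of slopes may be negative. The \textit{dual knot} of a surgery is the core of the surgery solid torus. We write $\|t\|$ for the distance from $t$ to the nearest integer.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=qq'$ and assume $|q|\le|q'|$. Note that $N\ne1$, since $q\ne q'$.

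\claim{1} Let $K_1\cup K_2\subset S^3$ be an oriented link with linking number $\ell$ whose $(a_1/b_1,a_2/b_2)$-surgery is $S^3$, the fractions being in lowest terms, so that $D:=a_1a_2-b_1b_2\ell^2=\pm1$. Let $K_2^*\subset S^3$ be the core of the second surgery solid torus. Then $S^3_{a_1/b_1}(K_1)$ is the $(-Da_1/b_2)$-surgery on $K_2^*$, with dual knot $K_2$.
\begin{proof}
The knots $K_2\subset S^3_{a_1/b_1}(K_1)$ and $K_2^*\subset S^3$ have the same exterior. Let $\mu_i,\lambda_i$ be the meridian and longitude of $K_i$. In the homology of this exterior we have $\lambda_1=\ell\mu_2$, $\lambda_2=\ell\mu_1$ and $a_1\mu_1+b_1\lambda_1=0$. Hence
\[
\lambda^*=D(b_1\ell^2\mu_2+a_1\lambda_2)
\]
is null-homologous. The meridian of $K_2^*$ is $\mu^*=a_2\mu_2+b_2\lambda_2$, and $\mu^*\cdot\lambda^*=D^2\,\mu_2\cdot\lambda_2=\mu_2\cdot\lambda_2$. So $(\mu^*,\lambda^*)$ is a standard meridian-longitude pair for $K_2^*$. Finally, $\mu_2=Da_1\mu^*-b_2\lambda^*$.
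\end{proof}

Suppose $Y\cong S^3_{p/q}(K)\cong S^3_{p/q'}(K')$, where $p\ne0$ is coprime to $N$ and may have either sign. Let $x,y\in H_1(Y)\cong\Z/p$ be the classes of the two dual knots, each defined up to sign. Both are generators, and the meridians of $K$ and $K'$ represent $\pm qx$ and $\pm q'y$. Let $\cS$ be the set of pairs of integers $(p,\ell)$ for which there are such $Y,K,K'$ with
\[
y=\pm q\ell x.
\]
Thus $p/q$ and $p/q'$ are shared if and only if $(p,\ell)\in\cS$ for some $\ell$. Membership in $\cS$ depends only on $\pm\ell$ modulo $p$. By taking mirror images, it is also unchanged under $p\mapsto-p$.

The next claim is the move mentioned in the introduction. For $p=1$ it recovers the numerators of \cite[Section~2.2]{KS}, whose construction goes back to Lickorish \cite{Lic}.

\claim{2} If $(p,\ell)\in\cS$, then $p':=(1-N\ell^2)/p$ is a nonzero integer and $(p',\ell)\in\cS$.
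\begin{proof}
Isotope the dual knot $J\subset Y$ of $K'$ into the exterior of $K$. For a suitable orientation of $J$, its linking number with $K$ is congruent to $\ell$ modulo $p$. Passing $J$ through the dual knot of $K$ changes this number by $p$ or by $-p$, as we wish, so we may assume it equals $\ell$.

The slope on $J$ that recovers $S^3$ has distance $|q'|$ from the meridian of $J$. So the $(p/q,\,c/(-q'))$-surgery on $K\cup J$ is $S^3$ for some integer $c$, and the core of the second solid torus is $K'$. Here $D=pc+N\ell^2$, and Claim 1 says that the surgery slope on $K'$ is $Dp/q'$. Therefore $D=1$ and $c=p'$. This integer is coprime to $N$, and it is nonzero because $N\ne1$.

Now apply Claim 1 to the same link with its components in the opposite order. It shows that $Y':=S^3_{-p'/q'}(J)$ is also the $(-p'/q)$-surgery on a knot in $S^3$, with dual knot $K$. Let $x'\in H_1(Y')$ be the class of $K$, and let $y'$ be the class of the dual knot of $J$. Since $K$ is homologous to $\ell$ meridians of $J$, we have $x'=\pm q'\ell y'$. As $N\ell^2\equiv1\pmod{p'}$, this gives $y'=\pm q\ell x'$. Thus $(-p',\ell)\in\cS$, and so $(p',\ell)\in\cS$.
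\end{proof}

\claim{3} Part (1) holds.
\begin{proof}
Let $|N|\le4$. We show by induction on $p>0$ that $(p,\ell)\in\cS$ whenever $N\ell^2\equiv1\pmod p$. Such an $\ell$ exists for every admissible $p$. For $p\le2$, take $K$ and $K'$ to be unknots, so that $Y$ is $S^3$ or $\mathbb{RP}^3$. For $p\ge3$ we may assume $|\ell|\le(p-1)/2$, since $\ell$ is coprime to $p$. Then $p'=(1-N\ell^2)/p$ satisfies
\[
0<|p'|\le\frac{1+(p-1)^2}{p}<p.
\]
By induction $(p',\ell)\in\cS$. Claim 2, applied to $(p',\ell)$, gives $(p,\ell)\in\cS$.
\end{proof}

From now on $|N|\ge5$. Every prime $p\equiv1\pmod{4N}$ is admissible by quadratic reciprocity.

We recall the facts we need about the correction terms $d(Y,\s)$. They are invariant under conjugation of $\s$ and change sign with the orientation of $Y$ \cite{OS03}. We let $H_1(Y)$ act on $\mathrm{Spin}^c(Y)$ by Poincar\'e duality. For $p>q>0$, the spin$^c$ structures on $S^3_{p/q}(K)$ have a standard affine labeling by $i\in\Z/p$, in which adding the suitably oriented meridian is $i\mapsto i+q$ \cite{OS11}. Equivalently, adding the suitably oriented dual knot is $i\mapsto i+1$. For $L(p,q)=S^3_{p/q}(\text{unknot})$, \cite[Proposition~4.8]{OS03} gives
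\begin{equation}\label{eq:lens}
d(L(p,q),i)=-\frac14+\frac{(2i+1-p-q)^2}{4pq}-d(L(q,p\bmod q),\,i\bmod q),\qquad0\le i<p+q.
\end{equation}
By Ni--Wu \cite[Proposition~1.6]{NW15}, there are integers $V_0,V_1,\dots$ depending on $K$ such that
\begin{equation}\label{eq:NW}
d(S^3_{p/q}(K),i)=d(L(p,q),i)-2V_{m(i)},\qquad m(i)=\min\Big\{\Big\lfloor\frac iq\Big\rfloor,\Big\lceil\frac{p-i}q\Big\rceil\Big\},\quad0\le i\le p.
\end{equation}
They satisfy $V_j-1\le V_{j+1}\le V_j$ \cite[Proposition~7.6]{Ras}. The inequality in the next claim is a relative of the rational genus bound of \cite{NW14}, with the advantage that it does not involve the genus of $K$.

\claim{4} Let $Y=S^3_{p/q}(K)$ with $p>|q|>0$, let $x$ be the class of the dual knot with either orientation, and put $\alpha(\s)=\frac12\big(d(Y,\s+x)-d(Y,\s)\big)$. Then for every $\s$,
\[
|\alpha(\s)|<\frac12\Big(1+\frac1{|q|}\Big)\qquad\text{and}\qquad\alpha(\s+qx)\equiv\alpha(\s)+\frac1p\pmod1.
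\]
\begin{proof}
Both assertions are unchanged if we reverse the dual knot, or if we reverse the orientation of $Y$ and replace $q$ by $-q$. So assume that $q>0$ and that $x$ acts by $i\mapsto i+1$.

Let $\alpha_0$ be the function $\alpha$ for the unknot. By \eqref{eq:lens},
\[
d(L(p,q),i+q)-d(L(p,q),i)=\frac{2i+1-p}{p},\qquad0\le i<p.
\]
Hence $\alpha_0(i+q)-\alpha_0(i)=1/p$ unless $i\equiv-1\pmod p$. The values of $\alpha_0$ sum to zero, so
\[
\alpha_0(nq-1)=-\frac12+\frac{2n-1}{2p},\qquad1\le n\le p.
\]
By \eqref{eq:NW}, $\alpha(i)=\alpha_0(i)+V_{m(i)}-V_{m(i+1)}$ for $0\le i<p$. The congruence follows.

If $m(i+1)\le m(i)$, then $\alpha(i)\le\alpha_0(i)<1/2$. Otherwise $i+1=nq$, $m(i)=n-1$ and $m(i+1)=n$ for some $n\ge1$. In that case $n\le\lceil p/q\rceil-n$, so $2n-1<p/q$ and
\[
\alpha(i)\le\alpha_0(i)+1<\frac12+\frac1{2q}.
\]
This proves the upper bound. The lower bound follows from $\alpha(\bar\s-x)=-\alpha(\s)$.
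\end{proof}

Let $(p,\ell)\in\cS$ with $p>|q'|$ and $0<\ell<p$, and put $\theta=\ell/p$. Orient the dual knots so that $y=q\ell x$. Then $x=q'\ell y$ by Claim 2. Define $\alpha$ as above, and define $\beta$ in the same way using $y$. By Claim 4, applied to both surgery descriptions, there are homomorphisms $\xi,\eta\colon H_1(Y)\to\R/\Z$ with
\begin{equation}\label{eq:hom}
\begin{gathered}
\alpha(\s+h)\equiv\alpha(\s)+\xi(h),\qquad\beta(\s+h)\equiv\beta(\s)+\eta(h)\pmod 1,\\
\xi(qx)=\eta(q'y)=1/p,\qquad\xi(y)=\eta(x)=\theta.
\end{gathered}
\end{equation}

\claim{5} Let $\delta\in\R$ be a lift of $\eta(y)$ and let $n\ge1$ be an integer. If
\begin{equation}\label{eq:if}
\Big\|\beta(\s)+\frac\theta2+\frac{(n-1)\delta}2\Big\|\le\frac12\Big(1-\frac1{|q'|}-\theta-(n-1)|\delta|\Big),
\end{equation}
then
\begin{equation}\label{eq:then}
\Big\|\alpha(\s)+\frac{n\theta}2\Big\|<\frac12\Big(1+\frac1{|q|}-n\theta\Big).
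\end{equation}
\begin{proof}
By \eqref{eq:if}, there is a real number $v\equiv\beta(\s)\pmod1$ such that $v+j\delta$ and $v+j\delta+\theta$ have absolute value at most $\frac12(1-1/|q'|)$ for $0\le j<n$. These two numbers are congruent to $\beta(\s+jy)$ and $\beta(\s+jy+x)$ modulo $1$. Since $|\beta|<\frac12(1+1/|q'|)$, both congruences are equalities. Therefore
\[
\alpha(\s+(j+1)y)-\alpha(\s+jy)=\beta(\s+jy+x)-\beta(\s+jy)=\theta,
\]
where the first equality is immediate from the definitions. Summing over $j$ gives $\alpha(\s+ny)=\alpha(\s)+n\theta$. Both $\alpha(\s)$ and $\alpha(\s+ny)$ have absolute value less than $\frac12(1+1/|q|)$, and \eqref{eq:then} follows.
\end{proof}

Put $M=|q'|$ if $|q|=1$, and $M=1$ otherwise. Let $\cS_0$ consist of the pairs in $\cS$ with $p\equiv\pm1\pmod M$. The move of Claim 2 preserves $\cS_0$, because $pp'\equiv1\pmod N$. Let $\Lambda\subset[0,1/2]$ be the set of limits of $\|\ell/p\|$ along sequences in $\cS_0$ with $|p|\to\infty$. It is compact.

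\claim{6} The set $\Lambda$ contains no irrational number $t$ with $|N|^{-1/2}<t<1/2$.
\begin{proof}
Suppose it does. Then there is a sequence in $\cS_0$ with $p\to\infty$ and $\theta=\ell/p\to1-t$. If $|q|\ge2$, take $n=1$ and any lift $\delta$. If $|q|=1$, take $n=2$ and $\delta=(1\mp p)/(pq')$, where $p\equiv\pm1\pmod{q'}$. This is a lift of $\eta(y)$, and $|\delta|\to1/|q'|$. In both cases
\[
\frac n{|q'|}\le|N|^{-1/2}<t\qquad\text{and}\qquad n(1-t)>\frac1{|q|}.
\]
So the right side of \eqref{eq:if} tends to $\frac12(t-n/|q'|)>0$, and the right side of \eqref{eq:then} tends to a number less than $1/2$.

By \eqref{eq:hom}, the pairs $(\alpha(\s),\beta(\s))$ modulo $1$ form a coset of the subgroup of $(\R/\Z)^2$ generated by $(1/p,q\theta)$. These subgroups become dense as $p\to\infty$. Indeed, the generator tends to $(0,-qt)$ with $qt$ irrational, so its multiples come uniformly close to every point of $\{0\}\times\R/\Z$, while the subgroup projects onto $\frac1p\Z/\Z$ in the first factor. We can therefore choose $\s$ so that the left side of \eqref{eq:if} tends to $0$ and the left side of \eqref{eq:then} tends to $1/2$. This contradicts Claim 5.
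\end{proof}

\claim{7} The set $\Lambda$ has Lebesgue measure zero.
\begin{proof}
It suffices to treat the set $\Lambda'$ of transcendental points of $\Lambda$. Put $G(t)=\|1/(Nt)\|$. If $(p,\ell)\in\cS_0$, $|p|\to\infty$ and $\ell/p\to t\in\Lambda'$, then the pairs $(p',\ell)$ of Claim 2 satisfy $|p'|\to\infty$ and $\ell/p'\to-1/(Nt)$. Together with Claim 6, this gives
\[
G(\Lambda')\subset\Lambda'\subset(0,|N|^{-1/2}).
\]
For $t\in\Lambda'$ we thus have $1/(|N|t)>|N|^{-1/2}>G(t)$, so
\[
t=\frac1{|N|\,(j\pm G(t))}\qquad\text{for some integer }j\ge1.
\]
In particular $\Lambda'\subset(0,2/5)$, and $\Lambda'$ is covered by its own images under the maps $t\mapsto1/(|N|(j\pm t))$. Hence its measure $|\Lambda'|$ satisfies
\[
|\Lambda'|\le\frac15\int_{\Lambda'}\sum_{j\ge1}\Big(\frac1{(j-t)^2}+\frac1{(j+t)^2}\Big)\,dt.
\]
Each term of the sum increases with $t$. Evaluating the first at $t=2/5$ and the others at $t=1/2$ bounds the sum by $\frac{25}9+\frac{25}{49}+(\pi^2-8-\frac49)<4.8$. It follows that $|\Lambda'|=0$.
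\end{proof}

\claim{8} Part (2) holds if $N$ is not a perfect square.
\begin{proof}
We use the theorem of Duke--Friedlander--Iwaniec \cite{DFI} and T\'oth \cite{Tot}: if $g\in\Z[X]$ is a quadratic polynomial irreducible over $\Q$, then the fractions $\ell/p$, where $p$ is prime and $g(\ell)\equiv0\pmod p$, are equidistributed in $\R/\Z$ when ordered by $p$.

Given $\varepsilon>0$, use Claim 7 to cover $\Lambda$ by a finite union $I$ of open intervals of total length less than $\varepsilon$. Consider the primes $p\equiv\pm1\pmod M$ for which $p/q$ and $p/q'$ are shared. For all but finitely many of them, $g=NX^2-1$ has a root $\ell$ modulo $p$ with $\|\ell/p\|\in I$. So these primes have upper density at most $4\varepsilon$ among all primes, and hence have density zero. Both assertions of (2) follow, since the primes $p\equiv1\pmod{4N}$ have positive density.
\end{proof}

\claim{9} If $N=k^2$ with $k\ge3$, then $p/q$ and $p/q'$ are shared for only finitely many primes $p\equiv1\pmod{4N}$.
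\begin{proof}
After taking mirror images, $0<q<q'$. Write $q=eu^2$, $q'=ew^2$ and $k=euw$, where $0<u<w$ are coprime. Suppose there are infinitely many such primes. For each of them, $(p,\ell)\in\cS$ for some $\ell$ with $k\ell\equiv\pm1\pmod p$. We may take
\[
\ell=p-\frac{p-1}k,\qquad\delta=-\frac{p-1}{pq'},
\]
so that $k\ell\equiv1\pmod p$, $\theta\to1-1/k$ and $|\delta|\to1/q'$.

Since $p$ is odd, every element of $H_1(Y)$ has a unique half. Since $\ell$ is odd and $(p-1)/q'$ is even, we have $\xi(y/2)=\eta(x/2)=(\theta+1)/2$ and $\eta(y/2)=\delta/2$. Let $\s_0$ be the self-conjugate spin$^c$ structure. Conjugation invariance gives $\alpha(\s_0-x/2)=\beta(\s_0-y/2)=0$. For $j\in\Z$, put $\s=\s_0+jwqx-(x+ny)/2$. Using \eqref{eq:hom} and $wq\ell=uk\ell\equiv u\pmod p$, we obtain
\[
\alpha(\s)+\frac{n\theta}2\equiv\frac{jw}p-\frac n2,\qquad\beta(\s)+\frac\theta2+\frac{(n-1)\delta}2\equiv\frac{ju}p-\frac12\pmod1.
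\]
Fix $n$ with $1\le n<w/u$, so that the right side of \eqref{eq:if} tends to $\frac12(1/k-n/q')>0$. Fix $\tau\in\R$ with $u\tau\equiv1/2\pmod1$, and let $j/p\to\tau$. In the limit, Claim 5 gives
\begin{equation}\label{eq:square}
\Big\|w\tau-\frac n2\Big\|\le\frac12\Big(1+\frac1q-n\Big(1-\frac1k\Big)\Big).
\end{equation}

If $u=1$, take $n=w-1$ and $\tau=1/2$. The left side of \eqref{eq:square} is $1/2$, so $(w-1)(k-1)\le w$. This is false, because $w\ge2$ and $k\ge3$ is a multiple of $w$.

If $u\ge2$, take $n=1$. As $\tau$ varies, $w\tau$ runs through a coset of $\frac1u\Z/\Z$, so we can arrange $\|w\tau\|\le1/4$. Then the left side of \eqref{eq:square} is at least $1/4$, while the right side is $\frac12(\frac1q+\frac1k)\le\frac12(\frac14+\frac16)<\frac14$. This is again a contradiction.
\end{proof}

Claims 3, 8 and 9 together give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
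Let $Y\cong S^3_r(K)\cong S^3_{r'}(K')$, where $r,r'$ have denominators $q,q'>0$. We construct a curve in $Y$ that is unknotted in both copies of $S^3$. Brunnian constructions of common surgeries go back to \cite{Lic,Liv}, and Kawauchi \cite{Kaw} obtained hyperbolic examples for certain equal slopes.

Let $C,C'\subset Y$ be the dual knots, isotoped to have disjoint tubular neighborhoods $T,T'$. Let $A\subset\partial T$ and $A'\subset\partial T'$ be annuli whose cores are the meridians of $K$ and $K'$. These cores wind $q$ and $q'$ times around $T$ and $T'$. By Myers \cite[Theorem~1.1]{Mye}, a properly embedded arc in a compact connected orientable $3$-manifold with no sphere boundary components is homotopic rel endpoints to an arc whose exterior is irreducible, has incompressible boundary, and contains no essential annulus or torus. Choose such an arc $\gamma$ from $A$ to $A'$ in $Y\setminus\operatorname{int}(T\cup T')$.

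Let $P$ be a regular neighborhood of $A\cup\gamma\cup A'$ in $Y\setminus\operatorname{int}(T\cup T')$. It is a boundary connected sum of two solid tori, on which $A$ and $A'$ are longitudinal. We may therefore identify $P$ with $F\times[-1,1]$, where $F$ is a once-punctured torus, so that the cores of $A,A'$ are $a\times\{1\}$ and $a'\times\{-1\}$ for curves $a,a'\subset F$ meeting once. Let $U$ be the curve $\partial F\times\{0\}$, pushed slightly into $F\times\{0\}$. The union $H=T\cup P\cup T'$ is a genus two handlebody, and $E=Y\setminus\operatorname{int}H$ is homeomorphic to the exterior of $\gamma$.

\claim{10} The complements of $U$, $U\cup C$ and $U\cup C'$ in $Y$ are hyperbolic.
\begin{proof}
By symmetry it suffices to treat $U$ and $U\cup C$. Let $X$ be the exterior of one of them in $H$. In the first case, $X$ is obtained from $H$ by attaching a thickened torus along the annulus $\partial F\times[-1,1]$. In the second case, $X$ is obtained from the handlebody $P\cup T'$ by attaching thickened tori along this annulus and along $A$. The attaching annuli are $\pi_1$-injective on both sides, so $X$ is irreducible. Its fundamental group is, respectively,
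\[
\Z^2*_{[z^q,\,z'^{q'}]}\langle z,z'\rangle\qquad\text{or}\qquad\Z^2*_{[a,\,z'^{q'}]}\langle a,z'\rangle*_a\Z^2,
\]
where $z,z'$ are the classes of $C,C'$ and the groups in angle brackets are free of rank two.

This group is freely indecomposable. To see this, let it act on a tree without inversions and with trivial edge stabilizers. Each $\Z^2$ fixes a vertex, hence so does the displayed commutator. A nontrivial commutator lies in no proper free factor of a free group of rank two, so the free vertex group also fixes a vertex. A nontrivial element fixes at most one vertex, so all these vertices coincide. Consequently $\partial X$ is incompressible.

The amalgamating elements generate nonconjugate maximal cyclic subgroups of the free vertex group. So in the Bass--Serre tree of the displayed splitting, no nontrivial element fixes two edges at a vertex with free stabilizer, and in particular none fixes a line. Every $\Z^2$ subgroup therefore fixes a vertex and is peripheral. Thus every incompressible torus in $X$ is boundary-parallel.

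It follows that $E\cup X$ is irreducible and contains $\partial H$ as an incompressible surface. Since $E$ has no essential annulus or torus, every incompressible torus in $E\cup X$ can be isotoped into $X$, and so is boundary-parallel. Moreover $E\cup X$ is not Seifert fibered, since otherwise the genus two surface $\partial H$ would be horizontal and $E$ would be an interval bundle, which contains essential annuli. Thurston's hyperbolization theorem for Haken manifolds \cite{Thu} now applies.
\end{proof}

Replace $T$ by a neighborhood of $K$, which recovers $S^3$. The union of $a\times[0,1]$ with a meridian disk of $K$ compresses the punctured torus bounded by $U$ to a disk. Hence $U$ is unknotted in this copy of $S^3$, and $F$ induces its Seifert framing. Since $F\times\{0\}$ misses $K$, the linking number of $U$ with $K$ is zero. The same statements hold for $K'$, using $a'\times[-1,0]$.

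We finish by twisting along $U$, as Ren \cite{Ren} does to pass to hyperbolic knots in the cosmetic surgery problem. Let $Y_n$ be the $(1/n)$-surgery on $U\subset Y$, with respect to the framing from $F$. In the two copies of $S^3$, this surgery turns $K$ and $K'$ into knots $K_n,K_n'\subset S^3$. It preserves their meridians and longitudes because the linking numbers vanish, so
\[
S^3_r(K_n)\cong Y_n\cong S^3_{r'}(K_n').
\]
The manifolds $Y_n$, $S^3\setminus K_n$ and $S^3\setminus K_n'$ are the $(1/n)$-fillings along $U$ of the three manifolds in Claim 10. By the hyperbolic Dehn filling theorem \cite{Thu}, they are hyperbolic for large $n$. The volumes of the $Y_n$ are smaller than that of $Y\setminus U$ and converge to it, so infinitely many of the $Y_n$ are distinct.
\end{proof}

\begin{thebibliography}{HPW25}

\bibitem[DFI95]{DFI} W. Duke, J. B. Friedlander, and H. Iwaniec. \emph{Equidistribution of roots of a quadratic congruence to prime moduli}. Ann. of Math. (2) \textbf{141} (1995), 423--441.

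\bibitem[Gor83]{Gor} C. McA. Gordon. \emph{Dehn surgery and satellite knots}. Trans. Amer. Math. Soc. \textbf{275} (1983), 687--708.

\bibitem[HPW25]{HPW} K. Hayden, L. Piccirillo, and L. Wakelin. \emph{Dehn surgery functions are never injective}. arXiv:2508.13369 (2025).

\bibitem[Kaw96]{Kaw} A. Kawauchi. \emph{Mutative hyperbolic homology 3-spheres with the same Floer homology}. Geom. Dedicata \textbf{61} (1996), 205--217.

\bibitem[KS25]{KS} M. Kegel and M. Schmalian. \emph{Unique surgery descriptions along knots}. arXiv:2508.18521 (2025).

\bibitem[LZ26]{LZ} Y. Li and C. Zhang. \emph{Characterizing slopes for Legendrian knots}. arXiv:2608.06079 (2026).

\bibitem[Lic76]{Lic} W. B. R. Lickorish. \emph{Surgery on knots}. Proc. Amer. Math. Soc. \textbf{60} (1976), 296--298.

\bibitem[Liv82]{Liv} C. Livingston. \emph{More 3-manifolds with multiple knot-surgery and branched-cover descriptions}. Math. Proc. Cambridge Philos. Soc. \textbf{91} (1982), 473--475.

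\bibitem[Mye93]{Mye} R. Myers. \emph{Excellent 1-manifolds in compact 3-manifolds}. Topology Appl. \textbf{49} (1993), 115--127.

\bibitem[NW14]{NW14} Y. Ni and Z. Wu. \emph{Heegaard Floer correction terms and rational genus bounds}. Adv. Math. \textbf{267} (2014), 360--380.

\bibitem[NW15]{NW15} Y. Ni and Z. Wu. \emph{Cosmetic surgeries on knots in $S^3$}. J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem[Ope26]{OAI} OpenAI. \emph{Purely cosmetic surgery on knots in the three-sphere}. Preprint (2026), \url{https://github.com/openai/math}.

\bibitem[OS03]{OS03} P. Ozsv\'ath and Z. Szab\'o. \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}. Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OS11]{OS11} P. Ozsv\'ath and Z. Szab\'o. \emph{Knot Floer homology and rational surgeries}. Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem[Ras03]{Ras} J. Rasmussen. \emph{Floer homology and knot complements}. PhD thesis, Harvard University, 2003.

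\bibitem[Ren24]{Ren} Q. Ren. \emph{Cosmetic surgery on satellite knots}. arXiv preprint (2024).

\bibitem[Thu82]{Thu} W. P. Thurston. \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}. Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\bibitem[T\'ot00]{Tot} \'A. T\'oth. \emph{Roots of quadratic congruences}. Int. Math. Res. Not. (2000), no.~14, 719--739.

\end{thebibliography}

\end{document}
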